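\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thmI}{Theorem}
\newtheorem{corI}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmkI}{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bn}{\mathbf{n}}
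\newcommand{\wX}{\widetilde{X}}

\begin{document}

\title[The total Franchetta property]{The total Franchetta property for hyper-K\"ahler varieties attached to cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Laterveer and Vial proved the generalized Franchetta conjecture for the Lehn--Lehn--Sorger--van Straten eightfolds. We strengthen their theorem from the fibers to the total space: the Chow ring of the universal eightfold is isomorphic to the monodromy-invariant cohomology of one fiber. We then determine exactly how far this extends along the infinite series of locally complete hyper-K\"ahler families attached to cubic fourfolds. Away from finitely many Hassett divisors, it holds in every dimension up to $44$. In all the remaining dimensions it fails over every non-empty open subset of the base, and the Chow ring has uncountable dimension. The main tool is a vanishing theorem for symmetric cycles on powers of a cubic fourfold, which comes from its hyperplane and quadric sections.
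\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The total Franchetta property}
Let $\XX\to U$ be a smooth projective family over a smooth complex variety, and let $X$ be a closed fiber. Chow groups have rational coefficients throughout. Consider the restriction map
$$\rho\colon \CH^*(\XX)\longrightarrow \HH^*(X,\Q)^{\pi_1(U)}.$$
The family has the \emph{Franchetta property} if every class in $\ker\rho$ vanishes on the generic fiber, that is, if it is supported over some divisor of $U$. This does not say which divisors are needed, nor whether one divisor serves for all classes. In particular it does not determine the Chow ring of the total space over any open subset of $U$.

We say that $\XX\to U$ has the \emph{total Franchetta property} if
\begin{enumerate}[(a)]
\item $\rho$ is an isomorphism, and
\item $\CH_*(\XX)\otimes \CH_*(T)\to \CH_*(\XX\times T)$ is surjective for every variety $T$.
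\end{enumerate}
Condition (b) is the Chow--K\"unneth generation property, familiar from moduli of curves \cite{CL}. The definition makes sense for relative Chow motives over $U$, and the property passes to Tate twists, direct sums and direct summands.

\subsection*{Hyper-K\"ahler varieties}
The generalized Franchetta conjecture \cite{OG,FLV1,BL} predicts the Franchetta property for every locally complete family of polarized hyper-K\"ahler varieties. Cubic fourfolds provide infinitely many such families.

Let $B\subset \HH^0(\PP^5,\OO(3))$ be the open set of smooth cubic forms and let $\YY\to B$ be the universal cubic. The cubics with a non-zero primitive Hodge class form a countable union of divisors in $B$, the \emph{Hassett divisors} \cite{Has}. One of them parameterizes the cubics containing a plane, and we denote its complement by $B^\circ$. The Mukai lattice of the Kuznetsov component of every cubic contains a canonical copy of $A_2$. For each primitive $v\in A_2$, Bayer--Lahoz--Macr\`i--Nuer--Perry--Stellari \cite[Corollary~1.8 and \S 29]{BLMNPS} construct a smooth projective relative moduli space of stable objects of class $v$,
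$$\MM\longrightarrow U,$$
over a non-empty open set $U\subset B$. It is a locally complete family of polarized hyper-K\"ahler varieties of dimension
$$2m=v^2+2\ \in\ \{4,\ 8,\ 16,\ 28,\ 40,\ 44,\ 64,\ 76,\ 80,\ \dots\}.$$
The first two members are the Fano varieties of lines \cite{BD} and the Lehn--Lehn--Sorger--van Straten (LLSS) eightfolds \cite{LLSS}. Their Franchetta property was proved by Fu--Laterveer--Vial, in \cite{FLV1} and in \cite[Theorem~1]{FLV2} respectively. Our main result settles the total Franchetta property for the whole series.

\begin{thmI}\label{thm:main}
Let $v\in A_2$ be primitive, and let $\MM\to U$ be the relative moduli space, of relative dimension $2m$. The following are equivalent.
\begin{enumerate}[(i)]
\item $2m\le 44$.
\item After finitely many Hassett divisors are removed from $U$, the family has the total Franchetta property.
\item For some non-empty open $U'\subset U$, the $\Q$-vector space $\CH^*(\MM_{U'})$ has at most countable dimension.
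\item There are countably many divisors of $U$ such that each class in $\CH^*(\MM)$ that vanishes on the generic fiber is supported over finitely many of them.
\end{enumerate}
\end{thmI}

For the LLSS eightfolds, no divisor needs to be removed.

\begin{thmI}\label{thm:LLSS}
The universal LLSS eightfold $\mathcal Z\to B^\circ$ has the total Franchetta property. In particular, a cycle on $\mathcal Z$ that is homologically trivial on one fiber is zero in $\CH^*(\mathcal Z)$.
\end{thmI}

Besides the Franchetta property itself, one obtains the lowest-weight cohomology of the total space.

\begin{corI}\label{cor:pure}
Let $\XX$ be either $\mathcal Z$, or a relative moduli space with $2m\le44$ restricted as in Theorem~\ref{thm:main}(ii). Then the natural maps
$$\CH^*(\XX)\longrightarrow \bigoplus_j W_j\HH^j(\XX,\Q)\longrightarrow \HH^*(X,\Q)^{\pi_1}$$
are isomorphisms.
\end{corI}

\subsection*{Strategy of proof of Theorem~\ref{thm:main}}
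As in \cite{FLV2}, we use B\"ulles' method \cite{Bul} to pass from $\MM$ to the fiber powers $\YY^k$ with $k\le m$. In \S\ref{S:motive} we carry this out over $U$, and we keep track of the symmetries of the cycles that occur. A stratification argument then reduces the problem to configurations of $k$ points with the Cayley--Bacharach property for cubics.

We do not classify these configurations. They impose at most $k-6$ conditions on quadrics if they span $\PP^5$, and otherwise they lie in a hyperplane. In \S\ref{S:relations} we prove that a \emph{symmetric} cycle on at most $6$ (resp.\ $21$) points contributes nothing if the points impose dependent conditions on hyperplanes (resp.\ quadrics). The reason is that a smooth hyperplane (resp.\ quadric) section of a cubic fourfold has an intermediate Jacobian of dimension $5$ (resp.\ $20$), which is also the dimension of the linear system. Most of the work concerns the singular sections. The implication (i)$\Rightarrow$(ii) follows in \S\ref{S:positive}.

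The converse is proved in \S\ref{S:negative}. It applies the argument of Mumford and Bloch--Srinivas to a holomorphic form that Ma \cite{Ma} constructed from a Borcherds product.

\subsection*{Powers of smooth cubic fourfolds}
Let $\ft$ be the primitive part of the relative motive of $\YY\to B$. For a finite sequence $\bn=(n_1,n_2,\dots)$ of non-negative integers, put
$$|\bn|=\sum_a n_a,\qquad w(\bn)=\sum_a a\,n_a,\qquad \ft^{\bn}=\bigotimes_a\Sym^{n_a}\ft .$$
The positive results above rest on the following statement.

\begin{thmI}\label{thm:powers}
There is an open set $B^\flat\subset B^\circ$, the complement in $B$ of finitely many Hassett divisors, such that $\ft^{\bn}$ has the total Franchetta property over a non-empty open set $U\subset B$ in each of the following cases:
\begin{enumerate}[(1)]
\item $|\bn|\le4$;
\item $|\bn|\le 8$ and $U\subset B^\flat$;
\item $w(\bn)\le22$ and $U\subset B^\flat$.
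\end{enumerate}
In particular, $\YY^k$ has the total Franchetta property over $B^\flat$ for $k\le8$.
\end{thmI}

\begin{rmkI}
These results are related to the literature as follows.
\begin{enumerate}[(i)]
\item Theorem~\ref{thm:LLSS} and Theorem~\ref{thm:powers}(1) refine \cite[Theorem~1]{FLV2} and the fourfold case of \cite[Theorem~2]{FLV2}, and their proof follows the plan of that paper. Laterveer--Vial \cite{LV} refine the LLSS theorem differently, by including divisor classes on special fibers.
\item Bergeron--Li \cite{BL} proved, in a range of degrees, that fiberwise trivial cycles on universal hyper-K\"ahler varieties are supported over Noether--Lefschetz divisors modulo \emph{homological} equivalence. Lu \cite{Lu} used this to treat codimension-$2$ cycles on rationally connected universal K3 surfaces. Theorem~\ref{thm:main} says that, in our series, the support statement holds modulo \emph{rational} equivalence in all degrees exactly when $2m\le44$.
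\item The two equalities of dimensions mentioned above are those behind the integrable systems of Donagi--Markman \cite{DM} and Iliev--Manivel \cite[Theorem~17]{IM}. We do not use the symplectic structures.
\end{enumerate}
\end{rmkI}

\subsection*{Further outlooks}
The cycles constructed in \S\ref{S:negative} vanish on the generic fiber. They therefore do not contradict the generalized Franchetta conjecture, which we leave open for $2m\ge64$. They show that it cannot be proved there by finding finitely many generators for the Chow groups of the total space. For the fiber powers $\mathcal Z^j$, our results give the total Franchetta property over $B^\flat$ when $j\le2$, and its failure over every non-empty open set when $j\ge7$. We do not decide the intermediate cases.

\subsection*{Conventions}
Schemes are of finite type over $\C$, and varieties are irreducible. Powers of a family are fiber powers. The algebraically closed fields that occur have finite transcendence degree over $\C$, so they are isomorphic to $\C$ over any given countable subfield of $\C$. Statements proved for complex cubics thus apply to geometric generic fibers. For a partition $\lambda$ of $k$, we write $\varepsilon_\lambda\in\Q[\fS_k]$ for the central idempotent. For $I\subset\{1,\dots,k\}$, we write $s_I$ for the average over the permutations of $I$, and $s=s_{\{1,\dots,k\}}$.

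\section{The motive of the relative moduli spaces}\label{S:motive}

\subsection{The primitive motive}
For a $B$-scheme $W$, put $\YY^k_W=\YY^k\times_BW$. Let $h_i$ be the hyperplane class on the $i$-th factor, and let $q_i$ be the projection forgetting that factor. Since the varieties $\YY^k$ are smooth, relative correspondences between them act on the groups $\CH_*(\YY^k_W)$, even if $W$ is singular \cite[Chapter~8]{Ful}.

The bundle $T_{\YY/B}$ has rank $4$ and total Chern class $(1+h)^6/(1+3h)$, whose term of degree $5$ is $-21h^5$. Hence $h^5=0$ in $\CH^*(\YY)$. The excess intersection formula for the diagonal of $\PP^5$ gives $3h_1\cdot\Delta=\sum_{a+b=5}h_1^ah_2^b$ in $\CH^*(\YY^2)$. It follows that
$$\tau:=\Delta-\frac13\sum_{a+b=4}h_1^ah_2^b\ \in\CH^4(\YY^2)$$
is a symmetric idempotent with $h_1\cdot\tau=0$. It kills pull-backs from the base and multiples of $h$, and
\begin{equation}\label{eq:dec}
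z=\tau_*z+\frac13\sum_{a+b=4}h^a\cdot q^*q_*(h^b\cdot z)\qquad\text{for } z\in\CH_*(\YY_W).
\end{equation}
We set $\ft=(\YY,\tau,2)$. Its realization at a cubic $Y$ is the quadratic space $V=\HH^4(Y,\Q)_{\mathrm{prim}}(2)$, of dimension $22$.

\begin{lem}\label{lem:large}
Let $W$ be an integral $B$-scheme and let $z\in\CH_{\dim W+e}(\YY_W)$ with $e\ge2$. If $e=2$, assume that $z$ is homologous to a multiple of $h^2$ on the geometric generic fiber. Then $\tau_*z=0$.
\end{lem}

\begin{proof}
We argue by induction on $\dim W$, and we may assume $e\le4$. On a smooth cubic fourfold, $\HH^2=\Q h$ and the cycle class map is injective in codimension at most $2$ \cite{BS}. After subtracting a multiple of $h^{4-e}\cdot[\YY_W]$, we may therefore assume that $z$ vanishes on the generic fiber. Then $z$ is a sum of classes on $\YY_{W'}$ for subvarieties $W'\subsetneq W$, and for these classes the value of $e$ is at least $3$.
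\end{proof}

\subsection{Decomposition of the diagonal}
The next proposition refines \cite[Theorem~1.1]{FLV2}, which builds on \cite{Bul} and \cite{FFZ}.

\begin{prop}\label{prop:motive}
Let $\MM\to U$ be a relative moduli space as in the introduction, of relative dimension $2m$. Then $\h(\MM/U)$ is a direct summand of a finite sum of Tate twists of motives $\ft^{\bn}$ with $w(\bn)\le m$.
\end{prop}

\begin{proof}
Choose a Brauer--Severi scheme $\varpi\colon\mathcal P\to\MM$ that kills the obstruction to a universal object, and let $\mathcal E$ be a universal object on $\YY_{\mathcal P}$. On $\mathcal P\times_U\mathcal P$ consider
$$\mathcal K=Rq_*R\mathcal{H}om(\mathcal E_1,\mathcal E_2)[1].$$
The subvariety $\mathcal D=\mathcal P\times_\MM\mathcal P$ is irreducible of codimension $2m$. By stability and Serre duality, $\mathcal K$ is a vector bundle of rank $2m-2$ outside $\mathcal D$. Hence $c_{2m}(\mathcal K)$ is a multiple of $[\mathcal D]$. The multiple can be computed on one fiber over $U$. It equals $1$ by Markman's computation \cite[Theorem~1 and Lemma~4]{Mar}, whose hypotheses are local along $\mathcal D$; see \cite[Proposition~5.2]{FFZ} for Kuznetsov components. Choosing a class $\eta$ on $\mathcal P$ with $\varpi_*\eta=1$, we obtain
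\begin{equation}\label{eq:diag}
\Delta_{\MM/U}=(\varpi\times\varpi)_*\bigl(c_{2m}(\mathcal K)\cdot(\eta\times\eta)\bigr).
\end{equation}

Put $\alpha_a=\tau_*\ch_{a+2}(\mathcal E)$. A very general cubic has no primitive Hodge class, so Lemma~\ref{lem:large} gives $\alpha_a=0$ for $a\le0$. By \eqref{eq:dec},
$$\ch(\mathcal E)=\sum_i h^i\cdot q^*u_i+\sum_{a\ge1}\alpha_a,\qquad u_i\in\CH^*(\mathcal P).$$
We have $h\cdot\alpha_a=0$ and $q_*\alpha_a=0$, and the relative Todd class is a polynomial in $h$. By Grothendieck--Riemann--Roch, $\ch(\mathcal K)$ is thus a linear combination of exterior products $u\times u'$ and of the classes
$$\langle\alpha_a,\alpha_b\rangle:=q_*\bigl(\alpha_a^{(1)}\cdot\alpha_b^{(2)}\bigr)\in\CH^{a+b}(\mathcal P\times_U\mathcal P),\qquad a,b\ge1.$$
So $c_{2m}(\mathcal K)\cdot(\eta\times\eta)$ is a sum of terms
$$(u\times u')\cdot\prod_{i=1}^k\langle\alpha_{a_i},\alpha_{b_i}\rangle\qquad\text{with}\qquad\sum_i(a_i+b_i)\le2m .$$
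Such a term factors through a twist of $\ft^{\otimes k}$. It is the composite of the correspondences $u\cdot\prod_i\alpha_{a_i}$ and $u'\cdot\prod_i\alpha_{b_i}$ on $\YY^k_{\mathcal P}$, where the $i$-th class is placed on the $i$-th factor.

One of the sums $\sum a_i$ and $\sum b_i$ is at most $m$, say the first. Let $n_a$ be the number of indices $i$ with $a_i=a$. Then $w(\bn)\le m$, and the first correspondence is invariant under $\fS_\bn=\prod_a\fS_{n_a}$. The term therefore factors through a twist of $\ft^\bn$. We conclude by \eqref{eq:diag}.
\end{proof}

\section{Relations on powers of cubic fourfolds}\label{S:relations}

\subsection{Negligible cycles}

\begin{defn}
A class in $\CH_*(\YY^k_W)$ is \emph{negligible} if it is a sum of classes of the form $h_i\cdot\beta$, $q_i^*\beta$ or $\Delta_{ij}\times\beta$. In the last expression, $\beta\in\CH_*(\YY^{k-2}_W)$ is placed on the factors other than $i$ and $j$.
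\end{defn}

By \eqref{eq:dec}, a class $z$ is negligible if and only if
\begin{equation}\label{eq:negl}
(\tau^{\otimes k})_*z=\sum_{i<j}\tau_{ij}\times\beta_{ij}\qquad\text{for some }\beta_{ij}\in\CH_*(\ft_W^{\otimes (k-2)}).
\end{equation}
Negligible classes are stable under $\fS_k$ and under proper push-forward in $W$. We can also move factors into the base: a class that is negligible on $\YY^j_{W'}$, where $W'=\YY^{k-j}_W$, is negligible on $\YY^k_W$.

On each fiber, the next lemma is the multiplicativity of the Chow--K\"unneth decomposition, due to Diaz \cite{Dia} and Fu--Laterveer--Vial; see \cite[\S2.2]{FLV2}. We need it over all of $B$. Like Diaz, we use a relation between Chern classes on the variety of lines.

\begin{lem}\label{lem:diag}
Every class in $\CH_*(\YY^k_W)$ supported on a diagonal $\{x_i=x_j\}$ is negligible.
\end{lem}

\begin{proof}
We may assume $k=2$ and write the class as $\Delta_*\beta$. Let $\delta\subset\YY^3$ be the small diagonal. Decomposing $\beta$ by \eqref{eq:dec}, we see that it suffices to prove $(\tau^{\otimes3})_*\delta=0$.

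Let $\FF\to B$ be the relative variety of lines, $\mathcal S$ its tautological bundle and $\mathcal L\to\FF$ the universal line. Put $g=c_1(\mathcal S^\vee)$ and $c=c_2(\mathcal S^\vee)$. As $\operatorname{Pic}B=0$, the symplectic form \cite{BD} makes $T_{\FF/B}$ self-dual. The class of this bundle in K-theory is $6\mathcal S^\vee-\mathcal S^\vee\otimes\mathcal S-\Sym^3\mathcal S^\vee$, whence
$$0=6\ch_3(T_{\FF/B})=-30g^3+72gc.$$
On $\mathcal L$ we have $c=h(g-h)$, so $g^3$ is a multiple of $h$ there. The small diagonal of $\mathcal L^3_{/\FF}$ has class $(h_1+h_2-g)(h_1+h_3-g)$. Its product with $g$ therefore lies in the ideal $(h_1,h_2,h_3)$. The lines through a general point of a cubic form a curve of degree $6$, so this product pushes forward to $6\delta$. Thus $\delta\in(h_1,h_2,h_3)$, and $\tau^{\otimes3}$ kills it.
\end{proof}

\subsection{Hyperplane and quadric sections}
Let $Y$ be a smooth cubic fourfold containing no plane. An \emph{admissible section of degree $d$} is a threefold $X=Y\cap\{Q=0\}$, where $Q$ is either a non-zero linear form ($d=1$) or a quadratic form of rank at least $3$ ($d=2$). Put
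$$N_1=6,\qquad N_2=21,$$
so that $N_d=h^0(\PP^5,\OO(d))$. A smooth cubic threefold has $b_3=10$, and a smooth $(2,3)$ complete intersection in $\PP^5$ has $b_3=40$. In both cases,
\begin{equation}\label{eq:b3}
b_3=2(N_d-1).
\end{equation}

\begin{lem}\label{lem:sections}
An admissible section $X$ is normal. If $\wX$ is a projective resolution of $X$, then $\HH^2(\wX,\Q)$ is spanned by divisors, and the Chow motive of $\wX$ is of abelian type.
\end{lem}

\begin{proof}
Let $f$ be the equation of $Y$. Along the reduced singular locus of $X$ we have $dQ=\mu\,df$ for a section $\mu$ of $\OO(d-3)$. This section vanishes on every complete curve. So the positive-dimensional components of $\operatorname{Sing}X$ lie in $\{dQ=0\}$, which is empty if $d=1$ and is a linear space of dimension at most $2$ if $d=2$. As $Y$ contains no plane, $\dim\operatorname{Sing}X\le1$. The complete intersection $X$ is therefore normal, and in particular integral.

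We claim that the base of the maximal rationally connected fibration of $\wX$ has dimension at most $1$. If $d=1$, two general points lie on a smooth cubic surface, so $X$ is rationally connected. If $d=2$ and $X$ has rational singularities, then $X$ is a Fano variety with canonical singularities, and it is rationally connected by \cite{Zha}.

Suppose then that $d=2$ and that $p\in X$ is a non-rational singularity. A general hyperplane section through $p$ is a normal surface with trivial dualizing sheaf. By \cite{Elk}, $p$ is a non-rational singularity of this surface, so the surface has Kodaira dimension $-\infty$ and is uniruled. If the claim were false, there would be at most one rational curve through a very general point $x\in X$ \cite[IV.5]{Kol}. This curve would lie in the general hyperplane through $p$ and $x$, so it would be the line $\overline{px}$. Then $X$ would be a cone with vertex $p$, hence contained in the tangent hyperplane of $Y$ at $p$. This is impossible, since $X$ is integral of degree $6$.

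By the claim, $\CH_0(\wX)$ is supported on a curve. Hence $\HH^{2,0}(\wX)=0$ by \cite{BS}. By \cite{GG}, the motive of a smooth projective threefold with representable $\CH_0$ is a sum of Tate motives and twists of motives $\h^1$ of abelian varieties.
\end{proof}

\begin{lem}\label{lem:flat}
There is an open set $B^\flat\subset B^\circ$, the complement in $B$ of finitely many Hassett divisors, with the following property. For $Y$ in $B^\flat$, every surface contained in an admissible section of $Y$ is homologous in $Y$ to a multiple of $h^2$.
\end{lem}

\begin{proof}
Stratify the parameter space of pairs $(Y,X)$ into finitely many smooth varieties, over each of which the sections have a simultaneous projective resolution. On a stratum, the Gysin maps $\HH^2(\wX,\Q)\to\HH^4(Y,\Q)/\Q h^2$ form a morphism of local systems. If this morphism is zero, all surfaces in these sections have the required class. If it is not zero, every cubic of the stratum has a non-zero primitive Hodge class, by Lemma~\ref{lem:sections}. The stratum then maps into a single Hassett divisor, which we remove.
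\end{proof}

We will use the following standard fact: \emph{a morphism of Chow motives of abelian type that is surjective on cohomology has a section.} Indeed, homological and numerical equivalence agree for such motives \cite{Lie}, so there is a section modulo homological equivalence \cite{Jan}. It can be corrected because homologically trivial endomorphisms are nilpotent \cite{Kim}.

\begin{prop}\label{prop:fiber}
Let $X$ be an admissible section of degree $d$ and let $n=N_d$. Every $\fS_n$-invariant class in $\CH_*(X^n)$ is a linear combination of
\begin{enumerate}[(i)]
\item multiples of the classes $h_i$,
\item classes supported on a diagonal $\{x_i=x_j\}$, and
\item classes of subvarieties $Z$ such that $\dim Z\ge\dim q_i(Z)+2$ for some $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a resolution $\nu\colon\wX\to X$ that is an isomorphism over $X_{\mathrm{reg}}$, such that $E=\nu^{-1}(\operatorname{Sing}X)$ is a simple normal crossing divisor with components $E_i$, and such that some $\Q$-divisor $\omega=h-\sum\epsilon_iE_i$ is ample. Each $\nu(E_i)$ is a point or a curve.

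Let $C$ be a smooth projective curve. Call a homogeneous correspondence $\gamma\in\CH^*(C\times\wX)$ \emph{special} if one of the following holds:
\begin{enumerate}[(a)]
\item $\gamma$ is a multiple of $h$;
\item $(\mathrm{id}\times\nu)_*\gamma=0$;
\item $\gamma$ has codimension at most $1$.
\end{enumerate}
Let $K^*\subset\HH^*:=\HH^*(\wX,\Q)$ be the Hodge substructure spanned by the images of $\HH^*(C,\Q)$ under all special correspondences. Taking $C=\PP^1$ shows that $K^*$ contains the class of any cycle on $\wX$ satisfying the analogue of (a), (b) or (c).

\smallskip\noindent\emph{Step 1: $K^j=\HH^j$ for $j\neq3$.}
For $j\le2$ this follows from (c), using Poincar\'e bundles for $j=1$ and Lemma~\ref{lem:sections} for $j=2$. For $j=5$ and $j=6$ it follows from (a). Indeed, $h^2\colon\HH^1\to\HH^5$ is bijective, because $\int\alpha\wedge\bar\alpha\wedge h^2\ne0$ for every non-zero holomorphic $1$-form $\alpha$.

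For $j=4$, let $D\in\HH^2$ be a divisor class orthogonal to $K^4$. By (a), $D\cdot h\cdot D'=0$ for all $D'\in\HH^2$. The $1$-cycle $D\cdot E_i$ thus has $h$-degree zero, so its push-forward to $\nu(E_i)$ vanishes. By (b), $D^2\cdot E_i=0$. We obtain $D^2\omega=Dh\omega=0$, whereas $h^2\omega>0$. The Hodge index theorem gives $D=0$.

\smallskip\noindent\emph{Step 2: the orthogonal complement $P$ of $K^3$ in $\HH^3$ is a symplectic subspace of dimension at most $2(n-1)$.}
Let $C\to\operatorname{Pic}^0(E_i)$ be a morphism, and let $\gamma\in\CH_2(C\times\wX)$ be the push-forward of the corresponding divisor class on $C\times E_i$. Its image in $C\times X$ is zero if $\nu(E_i)$ is a point. Otherwise the image is a multiple of $[C\times\nu(E_i)]$, and the multiple is zero because a divisor in $\operatorname{Pic}^0(E_i)$ has $h$-degree zero. So $\gamma$ satisfies (b), and $K^3$ contains the Gysin image of $\HH^1(E_i,\Q)$. It also contains $h\cdot\HH^1$, hence it contains $\omega\cdot\HH^1$.

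It follows that the Hodge substructure $P$ is $\omega$-primitive. By the Hodge--Riemann relations, the intersection form is non-degenerate on $P$, and $\HH^3=P\oplus K^3$.

By duality, $P$ restricts to zero on each $E_i$, and therefore on $E$ \cite[Proposition~8.2.7]{Del}. So a basis of $P$ is represented by compact topological $3$-cycles in $X_{\mathrm{reg}}$. These cycles move to a nearby smooth section of degree $d$, where they have the same non-degenerate intersection matrix. The bound follows from \eqref{eq:b3}.

\smallskip\noindent\emph{Step 3: conclusion.}
Choose finitely many special correspondences $\gamma_l$, from curves $C_l$, whose images span $K^*$. The maps $\beta\mapsto s(\Delta_{\wX}\times\beta)$ and $s\circ(\gamma_l\otimes\mathrm{id})$ define a morphism of motives of abelian type
$$\h(\wX^{n-2})(-3)\oplus\bigoplus_l\h(C_l\times\wX^{n-1})(j_l)\longrightarrow\Sym^n\h(\wX)$$
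for suitable twists $j_l$. By Step~1, its cokernel on cohomology is $\bigwedge^nP\big/\,\theta\wedge\bigwedge^{n-2}P$, where $\theta\in\bigwedge^2P$ is the image of the diagonal. By Step~2, $\theta$ is non-degenerate and $n>\frac12\dim P$, so the cokernel is zero. The morphism thus has a section, and it is surjective on Chow groups.

Now apply the surjection $\CH_*(\wX^n)^{\fS_n}\to\CH_*(X^n)^{\fS_n}$. The first summand gives classes of type (ii). A correspondence satisfying (a) gives classes of type (i), and one satisfying (b) gives zero. Finally, let $\gamma$ satisfy (c) and let $R\subset C\times\wX^{n-1}$ be a subvariety, with image $R'$ in $X^{n-1}$. The resulting cycle has dimension at least $\dim R+2$ and is supported on $X\times R'$. Its components are therefore of type (iii).
\end{proof}

\subsection{Symmetric cycles on dependent points}
We will twice use the following procedure, which we call \emph{spreading}. Let $\XX\subset\YY_S$ be a closed subscheme, and let $Z\subset\XX^n_{/S}$ be a subvariety with image $S'\subset S$. A relation in the Chow group of the geometric generic fiber over $S'$ is defined over a finite extension of $\C(S')$. Extend its terms over the normalization of $S'$ in that extension, push forward, and divide by the degree. By localization, the relation then holds on $\XX^n_{/S}$ up to cycles supported over a proper closed subset of $S'$. A multiple of $h_i$, or a cycle on a diagonal, extends to a class of the same kind.

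\begin{thm}\label{thm:dependent}
Let $W$ be a $B^\flat$-scheme, let $d\in\{1,2\}$ and let $j\le N_d$. Suppose that $z\in\CH_*(\YY^j_W)$ is supported on the locus where the $j$ points impose fewer than $j$ conditions on forms of degree $d$. Then $s(z)$ is negligible.
\end{thm}

\begin{proof}
We treat $d=1$ first, and then $d=2$.

\smallskip\noindent\emph{The case $j=N_d$.}
Let $S=W\times|\OO_{\PP^5}(d)|$ and let $\XX\subset\YY_S$ be the universal section. Then $\XX^j_{/S}$ maps properly onto the locus in the statement. We show that $s[Z]$ has negligible image for every subvariety $Z\subset\XX^j_{/S}$, by induction on the dimension of the image $S'$ of $Z$ in $S$. Let $X$ be the geometric generic fiber of $\XX$ over $S'$.

If $X$ is not admissible, then $d=2$ and the quadric is a union of at most two hyperplanes. At the generic point of $Z$, some six of the $21$ points, indexed by $I$, lie in a hyperplane. By the case $d=1$, the image of $s[Z]=s\,s_I[Z]$ is negligible.

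If $X$ is admissible, apply Proposition~\ref{prop:fiber} to $s[Z]$ and spread the relation. Terms of type (i) are negligible by definition, and terms of type (ii) by Lemma~\ref{lem:diag}. For a term of type (iii), the general fiber of $q_i$ has dimension at least $2$ and lies in an admissible section. By Lemmas~\ref{lem:flat} and~\ref{lem:large}, such a term is killed by $\tau$ acting on the $i$-th factor, so it is negligible. The remaining term is supported over a proper closed subset of $S'$. We apply $s$ to the relation once more and conclude by induction.

\smallskip\noindent\emph{The case $j<N_d$.}
A perfect matching of $2j$ indices defines a product of classes $\tau_{ab}$, hence an endomorphism of $\ft^{\otimes j}$. Let $\mathcal B_j$ be the span of these endomorphisms. Since $\tau$ is a symmetric idempotent of trace $22$, the space $\mathcal B_j$ is an algebra, and the partial trace maps $\mathcal B_{j+1}$ to $\mathcal B_j$. By the fundamental theorems for the orthogonal group \cite{Wey}, the realization
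$$\mathcal B_j\longrightarrow\End_{\mathrm O(V)}(V^{\otimes j})$$
is an isomorphism for $j\le22$. Identities in $\mathcal B_j$ can thus be checked on $V^{\otimes j}$.

Let $p_j\in\mathcal B_j$ be the projector onto the traceless symmetric tensors. Let $e_{ab}\in\mathcal B_j$ contract the factors $a$ and $b$ and then insert $\tau_{ab}$. We have
$$p_js=p_j,\qquad p_je_{ab}=0,\qquad s-p_j\in\sum_{a<b}e_{ab}\mathcal B_j .$$
By \eqref{eq:negl}, $s(z)$ is therefore negligible if and only if $p_j(z)=0$. The traceless symmetric tensors form an absolutely irreducible representation, so the partial trace of $p_{j+1}$ is a multiple $c_jp_j$. Taking traces gives $c_j=\operatorname{rk}p_{j+1}/\operatorname{rk}p_j\neq0$.

We now use descending induction on $j$, for all $W$ at once. Let $W'=\YY_W$, with extra point $y$, and put $z'=z\times\{x_{j+1}=y\}\in\CH_*(\YY^{j+1}_{W'})$. On the support of $z'$, the $j+1$ points impose dependent conditions. Hence $p_{j+1}(z')=0$. Restricting this identity to $x_{j+1}=y$ and pushing forward to $\YY^j_W$ gives $c_j\,p_j(z)=0$.
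\end{proof}

The left ideal of $\Q[\fS_k]$ generated by the $s_I$ with $|I|=j$ is two-sided. By the branching rule it contains $\varepsilon_\lambda$ whenever $\lambda_1\ge j$. Theorem~\ref{thm:dependent} thus has the following consequence.

\begin{prop}\label{prop:row}
Let $W$ be a $B^\flat$-scheme, let $d\in\{1,2\}$ and let $j\le N_d$. Suppose that $z\in\CH_*(\YY^k_W)$ is supported on the locus where the $k$ points impose fewer than $j$ conditions on forms of degree $d$. Then $\varepsilon_\lambda(z)$ is negligible for every partition $\lambda$ of $k$ with $\lambda_1\ge j$. \qed
\end{prop}

\section{The total Franchetta property in dimension at most 44}\label{S:positive}

The geometric generic point of a subvariety $Z\subset\YY^k_W$ gives a cubic $Y$ and points $x_1,\dots,x_k\in Y$. We call this the \emph{configuration} of $Z$. We write $x_i=[v_i]$, and we let $r_d$ be the dimension of the span of the tensors $v_i^{\otimes d}$. This is the number of conditions that the points impose on forms of degree $d$. The configuration is \emph{Cayley--Bacharach} if the points are distinct and each $v_i^{\otimes3}$ lies in the span of the others.

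\subsection{Reduction to Cayley--Bacharach configurations}
The following is a variant of the stratification argument of \cite[\S5]{FLV1} and \cite[\S2.1]{FLV2}.

\begin{lem}\label{lem:CB}
Let $U\subset B$ be open, let $T$ be a variety, and put $W=U\times T$. For $k\ge1$, the group $\CH_*(\YY^k_W)$ is spanned by negligible classes and by subvarieties with Cayley--Bacharach configuration.
\end{lem}

\begin{proof}
Let $Z$ be a subvariety whose configuration is not Cayley--Bacharach. We use induction on $r=r_3$. By Lemma~\ref{lem:diag} and symmetry, we may assume that $v_k^{\otimes3}$ is not in the span of the others. Let $W'\subset\YY^{k-1}_W$ be the closed set where the $k-1$ points impose at most $r-1$ conditions on cubics. Then $Z\subset\YY_{W'}$. Let $O\subset\YY_{W'}$ be the open set where the $k$ points impose exactly $r$ conditions.

Let $R\subset(\PP^5)^{k-1}\times T$ be the locus where the points impose exactly $r-1$ conditions. Then $O$ is open in a vector bundle over an open subset of $R\times\PP^5$, namely the bundle of cubic forms vanishing at the $k$ points. So $\CH_*(O)$ is spanned by products of powers of $h_k$ with pull-backs from $R$. The map $O\to R$ factors through the open subset of $W'$ lying over $R$, which is itself open in a vector bundle over $R$. These generators are therefore restrictions of classes $h_k^a\cdot q_k^*\beta$ with $\beta\in\CH_*(W')$.

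By localization, $[Z]$ is the sum of a negligible class and a class supported on $\YY_{W'}\setminus O$. On that set, $r_3\le r-1$.
\end{proof}

\subsection{Points on curves of low degree}

\begin{lem}\label{lem:curves}
Let $W$ be a $B^\flat$-scheme and let $Z\subset\YY^k_W$ be a subvariety. Suppose that $n$ points of its configuration lie on a curve $C\subset Y$ of degree $e$.
\begin{enumerate}[(i)]
\item If $C$ is integral and rational, $e\le3$ and $n=2e+1$, then $[Z]$ is negligible.
\item If $C$ is a plane section of $Y$ and $n=9$, then $\varepsilon_\lambda[Z]$ is negligible for every partition $\lambda$ of $k$ with at most $6$ rows.
\end{enumerate}
\end{lem}

\begin{proof}
Move the other $k-n$ factors into the base $W'=\YY^{k-n}_W$. Since the relative Hilbert scheme is proper, there are a variety $S$, proper over $W'$, and a flat family $\mathcal C\subset\YY_S$ with geometric generic fiber $C$, such that $Z$ lies in the image of $\mathcal C^n_{/S}$. We prove the assertion for the image of every subvariety $Z'\subset\mathcal C^n_{/S}$. We use induction on $e$, and then on the dimension of the image $S'$ of $Z'$ in $S$. Let $C'$ be the reduced geometric generic fiber of $\mathcal C$ over $S'$.

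Suppose that $C'$ is not an integral curve of degree $e$. As $n>2e$, some component of degree $e'<e$ contains $2e'+1$ of the points. This component is a line or a smooth conic, so (i) applies by induction.

Suppose that $C'$ is integral of degree $e$ and rational. Then $\CH_*(C'^n)$ is spanned by multiples of the $h_i$ and by the fundamental class. The fundamental class is symmetric, and any $e+2$ points of $C'$ are linearly dependent. As $e+2\le\min(n,6)$, its extension is negligible by Theorem~\ref{thm:dependent}. We conclude by spreading and induction. This proves (i), because the components of a specialization of a rational curve are rational.

In (ii) there remains the case where $C'$ is a smooth plane cubic. Take a flex as origin and use the corresponding Chow--K\"unneth decomposition. Modulo multiples of the $h_i$, the group $\CH_*(C'^9)$ is the sum of the groups $\CH_*(\h^1(C')^{\otimes J})$ for $J\subset\{1,\dots,9\}$. A transposition outside $J$ acts trivially on this summand. The motive $\Sym^2\h^1(C')$ is the Lefschetz motive, generated by the component of the diagonal. So a transposition inside $J$ acts by $-1$, modulo multiples of the $h_i$ and classes on diagonals.

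Modulo such classes, $\CH_*(C'^9)$ is thus a sum of quotients of representations induced from $\mathrm{sign}\boxtimes\mathrm{trivial}$. By Pieri's rule it is spanned by classes $\varepsilon_\mu(\beta)$, where $\mu$ is a hook of size $9$. Extend such a class to $\varepsilon_\mu(\bar\beta)$ with $\bar\beta\in\CH_*(\mathcal C^9_{/S})$. If $\mu_1\ge4$, its image is negligible by Proposition~\ref{prop:row}, since the points are coplanar. Otherwise $\mu$ has at least $7$ rows, and $\varepsilon_\lambda\varepsilon_\mu=0$ by the branching rule. We conclude again by spreading and induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:powers}}
We need three facts on finite sets of distinct points. A set of non-zero vectors is \emph{connected} if it cannot be partitioned into two non-empty subsets whose spans are in direct sum. The span of any set is the direct sum of the spans of its connected components. A connected set with at least two elements is linearly dependent, and a minimal dependent set is connected.
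\begin{enumerate}[(F1)]
\item If $n\ge2$, $d\ge2$ and $\{v_1^{\otimes d},\dots,v_n^{\otimes d}\}$ is connected, then $r_d\ge d(r_1-1)+1$, and hence $n\ge d(r_1-1)+2$. This is the splitting theorem of Lovitz--Petrov \cite[Theorem~4]{LP}.
\item A set of at most $8$ points in a plane imposes independent conditions on cubics, unless $5$ are collinear or $8$ lie on a conic \cite[Proposition~1]{EGH}.
\item If at least $9$ points of $\PP^3$ in linearly general position impose at most $7$ conditions on quadrics, then they lie on a twisted cubic. This is Castelnuovo's lemma \cite[Chapter~4, \S3]{GH}.
\end{enumerate}

\begin{prop}\label{prop:vanish}
Let $\lambda$ be a partition of $k\ge1$, and assume that $\lambda$ and $U$ satisfy one of the conditions (1), (2), (3) of Theorem~\ref{thm:powers}. Then $\varepsilon_\lambda(z)$ is negligible for every variety $T$ and every $z\in\CH_*(\YY^k_{U\times T})$.
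\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem:CB}, there is a subvariety $Z$ with Cayley--Bacharach configuration $\Gamma$ such that $\varepsilon_\lambda[Z]$ is not negligible. Up to four distinct points impose independent conditions on cubics, which rules out case (1). So $U\subset B^\flat$.

A curve of degree $e$ that is integral and meets $Y$ in more than $3e$ points lies in $Y$. By Lemma~\ref{lem:curves}(i), $\Gamma$ therefore contains no $4$ points on a line, no $7$ on a smooth conic, and no $10$ on a twisted cubic. It also contains no $9$ coplanar points. This is clear in case (2). In case (3) it follows from Lemma~\ref{lem:curves}(ii), because a partition with $7$ or more rows has $w(\lambda)\ge28$.

By (F2), coplanar subsets of $\Gamma$ impose independent conditions on cubics. Each connected component of $\{v_i^{\otimes3}\}$ is dependent, as $\Gamma$ is Cayley--Bacharach. So its points span at least a $\PP^3$, and it has at least $11$ elements by (F1). This rules out case (2). From now on $w(\lambda)\le22$, and we have $11\le k\le22$ and $r:=r_1\ge4$.

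There is a relation $\sum a_iv_i^{\otimes3}=0$ with all $a_i\ne0$. Consider the values of linear forms and of quadratic forms at $(v_1,\dots,v_k)$. They form two subspaces of $k$-space that are orthogonal for the non-degenerate form $\sum a_iy_iy_i'$. Hence
\begin{equation}\label{eq:r2}
r_2\le k-r\le 18.
\end{equation}
Proposition~\ref{prop:row} with $d=2$ gives $\lambda_1\le k-r$. Therefore
$$22\ge w(\lambda)\ge2k-\lambda_1\ge k+r .$$
In particular $k<22$, so there is only one connected component, and $k\ge3r-1$ by (F1). The last display now gives $r\le5$. Proposition~\ref{prop:row} with $d=1$ then gives $\lambda_1\le r$, whence
$$22\ge w(\lambda)\ge r+2r+3(k-2r)=3(k-r).$$
Thus $3r-1\le k\le r+7$, which forces $r=4$ and $k=11$.

We claim that $\Gamma$ is in linearly general position in its span $\PP^3$. Otherwise, take a plane $\{\ell=0\}$ containing the largest possible number of its points, which is at least $4$. The relation $\sum a_i\ell(v_i)v_i^{\otimes2}=0$ shows that the points off this plane impose dependent conditions on quadrics. There are at most $7$ of them. By (F1), a minimal dependent subset spanning a $\PP^{r'-1}$ has at least $2r'$ elements. As no $4$ points are collinear, $r'=3$ and the subset consists of at least $6$ coplanar points. By maximality, $\{\ell=0\}$ also contains at least $6$ points. This gives $k\ge12$, a contradiction.

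By \eqref{eq:r2} and (F3), the $11$ points lie on a twisted cubic. This was excluded above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Put $k=|\bn|$ and $W=U\times T$. Let $R_k\subset\CH^*(\ft_U^{\otimes k})$ be the span of the products $\prod\tau_{ij}$ over perfect matchings; it is zero if $k$ is odd. We claim that every $\fS_\bn$-invariant class $z\in\CH_*(\ft^{\otimes k}_W)$ lies in the image of $R_k\otimes\CH_*(T)$. We use induction on $k$. The case $k=0$ holds because $U$ is open in an affine space.

Let $k\ge1$. By Young's rule, $\varepsilon_\lambda(z)\ne0$ implies $\lambda_1+\dots+\lambda_j\ge n_1+\dots+n_j$ for all $j$. Since
$$w(\lambda)=\sum_{j\ge0}(k-\lambda_1-\dots-\lambda_j),$$
this gives $w(\lambda)\le w(\bn)$. By Proposition~\ref{prop:vanish}, $z=\sum_\lambda\varepsilon_\lambda(z)$ is negligible. So $z=\sum\tau_{ij}\times\beta_{ij}$ as in \eqref{eq:negl}. After averaging over $\fS_\bn$, we may assume that $\beta_{ij}$ is invariant under the subgroup fixing $i$ and $j$. This subgroup is $\fS_{\bn'}$ with $n'_a\le n_a$ for all $a$, so the induction hypothesis applies to $\beta_{ij}$. This proves the claim.

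Taking invariants, we obtain condition (b) for $\ft^\bn$, together with $\CH^*(\ft^\bn_U)=R_k^{\fS_\bn}$. The image of $\pi_1(U)$ is Zariski dense in $\mathrm O(V)$ \cite{Bea}. Since $k\le22$, the perfect matchings give a basis of $(V^{\otimes k})^{\mathrm O(V)}$ \cite{Wey}. This gives condition (a). The last assertion follows because $\h(\YY^k/B)$ is a sum of Tate twists of the motives $\ft^{\otimes j}$ with $j\le k$.
\end{proof}

\subsection{Application to the moduli spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii)]
Combine Proposition~\ref{prop:motive} with Theorem~\ref{thm:powers}(3) over $U\cap B^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LLSS}]
The family $\mathcal Z$ is the relative moduli space with $m=4$ over all of $B^\circ$; see \cite{LPZ} and \cite[\S3]{FLV2}. Since $|\bn|\le w(\bn)$, we conclude by Proposition~\ref{prop:motive} and Theorem~\ref{thm:powers}(1).
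\end{proof}

In the same way, Theorem~\ref{thm:powers}(2) gives the total Franchetta property for $\mathcal Z^2$ over $B^\flat$.

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Let $T$ be a smooth projective compactification of $\XX$. Then $W_j\HH^j(\XX,\Q)$ is the image of $\HH^j(T,\Q)$. By condition (b), the graph of the inclusion is rationally equivalent in $\XX\times T$ to a sum $\sum a_i\times b_i$. The image of $\HH^*(T,\Q)$ is thus spanned by the classes of the $a_i$, so the first map is surjective. The composite of the two maps is bijective by condition (a).
\end{proof}

\section{Failure of the total Franchetta property in higher dimension}\label{S:negative}

Let $\mathcal N$ be the $20$-dimensional moduli space of smooth cubic fourfolds without non-trivial automorphisms. Let $G\to\mathcal N$ be the $14$-th fiber power of the universal variety of lines, so that $\dim G=76$.

\begin{thm}[Ma {\cite[Theorem~3.1 and the proof of Theorem~1.1]{Ma}}]\label{thm:Ma}
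A smooth projective compactification $\overline G$ of $G$ carries a non-zero holomorphic $76$-form $\Omega$.
\end{thm}

The form comes from the quasi-pullback of Borcherds' form $\Phi_{12}$, which is a cusp form of weight $48=20+2\cdot14$. We transfer it to the moduli spaces through $\ft^{\otimes28}$.

\begin{thm}\label{thm:failure}
Let $\XX\to U$ be a fiber product of one or more of the relative moduli spaces of the introduction, of relative dimension $2m\ge56$. Let $D_1,D_2,\dots$ be divisors of $U$. Then there is a class in $\CH^{76}(\XX)$ that vanishes on the generic fiber and is not supported over any finite union of the $D_i$.
\end{thm}

\begin{proof}
Cycles extend from open subsets, so we may shrink $U$. We can thus assume that there is a smooth classifying map $U\to\mathcal N$. Put $\GG=\FF_U^{14}=G\times_{\mathcal N}U$, with projection $\pi\colon\GG\to G$.

\smallskip\noindent\emph{Step 1: the correspondences.}
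Let $\gamma$ generate $\HH^{3,1}(Y)$. For a moduli space, the class $\varpi_*(\eta\cdot\alpha_1)$ from \S\ref{S:motive} defines a morphism $\ft(-1)\to\h(\MM/U)$. On $\gamma$ it agrees up to sign with the Mukai isometry \cite[Theorem~1.6]{BLMNPS}, so it sends $\gamma$ to a symplectic form. The incidence correspondence does the same for $\FF$ \cite{BD}. Summing over the factors and taking $28$-fold products, we obtain morphisms
$$a\colon\ft^{\otimes28}(-28)\to\h(\XX/U),\qquad b\colon\ft^{\otimes28}(-28)\to\h(\GG/U).$$
They send $\gamma^{\otimes28}$ to $\sigma^{28}$ and $\sigma'^{\,28}$, where $\sigma$ and $\sigma'$ are symplectic forms on the fibers of $\XX$ and $\GG$. Let $L$ be a relatively ample class on $\XX$, and put
$$\phi=a\circ{}^tb,\qquad\kappa=b\circ{}^ta\circ L^{2m-56}\circ\phi\ \in\End\h(\GG/U).$$
The $(56,0)$-part of $V^{\otimes28}(-28)$ is the line spanned by $\gamma^{\otimes28}$. Moreover
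$$\int\sigma'^{\,28}\,\overline{\sigma'}^{\,28}\ne0,\qquad\int\sigma^{28}\,\overline\sigma^{\,28}L^{2m-56}\neq0,$$
the latter because $m\ge28$. Hence $\kappa$ acts by a non-zero scalar on the line $\HH^{56,0}$ of every fiber of $\GG\to U$.

\smallskip\noindent\emph{Step 2: the cycle.}
Choose a countable algebraically closed field $k_0\subset\C$ over which all these data and all the $D_i$ are defined. Let $x\in G(\C)$ be generic over $k_0$, and put
$$z=\phi_*\pi^*[x]\in\CH^{76}(\XX).$$
This class is supported over one fiber of $U\to\mathcal N$, so it vanishes on the generic fiber of $\XX\to U$.

Suppose that $z$ vanishes over the complement $U'$ of finitely many $D_i$. Then so does $\kappa_*\pi^*[x]$. Choose a non-empty locally closed subvariety $S\subset U'$, defined over $k_0$ and \'etale over $\mathcal N$. Restricting to $S$ gives
\begin{equation}\label{eq:zero}
(\kappa_S)_*\pi_S^*[x]=0\quad\text{in }\CH_0(\GG_S).
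\end{equation}
Let $\overline\GG_S$ be a smooth projective compactification of $\GG_S$. Let $\Xi\in\CH^{76}(\overline G\times\overline\GG_S)$ be the closure of the correspondence $\kappa_S\circ\pi_S^*$. Both can be taken over $k_0$. Since $x$ is generic over $k_0$, the relation \eqref{eq:zero} and the argument of Bloch--Srinivas \cite{BS} give $\Xi=\Xi'+\Xi''$. Here $\Xi'$ is supported on $D'\times\overline\GG_S$ and $\Xi''$ on $\overline G\times D''$, for divisors $D'$ and $D''$. Both terms kill holomorphic forms of top degree, so $\Xi_*\Omega=0$.

On the other hand, over a dense open subset of $S$ we have $\Xi_*\Omega=(\kappa_S)_*\pi_S^*\Omega$. A relative correspondence acts linearly over the forms of the base. On top-degree forms of $\GG_S$, it therefore acts through its action on the lines $\HH^{56,0}$ of the fibers. By Step~1 and Theorem~\ref{thm:Ma}, $\Xi_*\Omega\neq0$. This is a contradiction.
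\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The implication (i)$\Rightarrow$(ii) was proved in \S\ref{S:positive}, and (ii)$\Rightarrow$(iii) is clear.

Assume (iii). Then $\CH^*(\MM_{U'})$ is a countable set. For each of its elements that vanishes on the generic fiber, choose a divisor of $U$ over which it is supported. These divisors, together with one containing $U\setminus U'$, satisfy (iv).

Finally, (iv) implies $2m<56$ by Theorem~\ref{thm:failure}. We have $m-1=a^2-ab+b^2$ with $a$ and $b$ coprime, and the values of this form below $27$ are $1,3,7,13,19$ and $21$. Hence $2m\le44$.
\end{proof}

\begin{thebibliography}{BLMNPS}

\bibitem[BLMNPS]{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021).

\bibitem[Bea86]{Bea} A.~Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, in: Lecture Notes in Math. \textbf{1194}, Springer, 1986.

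\bibitem[BD85]{BD} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris \textbf{301} (1985).

\bibitem[BL19]{BL} N.~Bergeron and Z.~Li, \emph{Tautological classes on moduli spaces of hyper-K\"ahler manifolds}, Duke Math. J. \textbf{168} (2019).

\bibitem[BS83]{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983).

\bibitem[B\"ul20]{Bul} T.-H.~B\"ulles, \emph{Motives of moduli spaces on K3 surfaces and of special cubic fourfolds}, Manuscripta Math. \textbf{161} (2020).

\bibitem[CL22]{CL} S.~Canning and H.~Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.

\bibitem[Del74]{Del} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{44} (1974).

\bibitem[Dia18]{Dia} H.~A.~Diaz, \emph{The Chow ring of a cubic hypersurface}, arXiv:1807.08162.

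\bibitem[DM96]{DM} R.~Donagi and E.~Markman, \emph{Spectral covers, algebraically completely integrable Hamiltonian systems, and moduli of bundles}, in: Lecture Notes in Math. \textbf{1620}, Springer, 1996.

\bibitem[EGH96]{EGH} D.~Eisenbud, M.~Green and J.~Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996).

\bibitem[Elk78]{Elk} R.~Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. \textbf{47} (1978).

\bibitem[FFZ21]{FFZ} S.~Floccari, L.~Fu and Z.~Zhang, \emph{On the motive of O'Grady's ten-dimensional hyper-K\"ahler varieties}, Commun. Contemp. Math. \textbf{23} (2021).

\bibitem[FLV19]{FLV1} L.~Fu, R.~Laterveer and Ch.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties} (with an appendix joint with M.~Shen), J. Math. Pures Appl. \textbf{130} (2019).

\bibitem[FLV21]{FLV2} L.~Fu, R.~Laterveer and Ch.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, J. \'Ec. polytech. Math. \textbf{8} (2021); arXiv:2002.05490.

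\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GG12]{GG} S.~Gorchinskiy and V.~Guletski\u{\i}, \emph{Motives and representability of algebraic cycles on threefolds over a field}, J. Algebraic Geom. \textbf{21} (2012).

\bibitem[GH78]{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Has00]{Has} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000).

\bibitem[IM08]{IM} A.~Iliev and L.~Manivel, \emph{Cubic hypersurfaces and integrable systems}, Amer. J. Math. \textbf{130} (2008); arXiv:math/0605260.

\bibitem[Jan92]{Jan} U.~Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. \textbf{107} (1992).

\bibitem[Kim05]{Kim} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005).

\bibitem[Kol96]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

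\bibitem[LV24]{LV} R.~Laterveer and Ch.~Vial, \emph{The Beauville--Voisin--Franchetta conjecture and LLSS eightfolds}, arXiv preprint, 2024.

\bibitem[LLSS17]{LLSS} Ch.~Lehn, M.~Lehn, Ch.~Sorger and D.~van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. \textbf{731} (2017).

\bibitem[LPZ23]{LPZ} C.~Li, L.~Pertusi and X.~Zhao, \emph{Twisted cubics on cubic fourfolds and stability conditions}, Algebr. Geom. \textbf{10} (2023).

\bibitem[Lie68]{Lie} D.~Lieberman, \emph{Numerical and homological equivalence of algebraic cycles on Hodge manifolds}, Amer. J. Math. \textbf{90} (1968).

\bibitem[LP23]{LP} B.~Lovitz and F.~Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma \textbf{11} (2023); arXiv:2103.15633.

\bibitem[Lu26]{Lu} Y.~Lu, \emph{Rationally connectedness and O'Grady's generalized Franchetta conjecture for K3 surfaces}, arXiv:2609.36909.

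\bibitem[Ma22]{Ma} S.~Ma, \emph{Kodaira dimension of universal holomorphic symplectic varieties}, J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:2001.04328.

\bibitem[Mar02]{Mar} E.~Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. \textbf{544} (2002).

\bibitem[O'G13]{OG} K.~O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. \textbf{100} (2013).

\bibitem[Wey39]{Wey} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\bibitem[Zha06]{Zha} Q.~Zhang, \emph{Rational connectedness of log $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006).

\end{thebibliography}

\end{document}
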